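\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\dad}{DAD}

\begin{document}
\title{A Short Proof of Rigidity for the Dynamic Asymptotic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:} Pilgrim proved that a free action of a countable group $\Gamma$ on a finite-dimensional compact metric space has dynamic asymptotic dimension $\asdim\Gamma$ or $\infty$. We give a short proof, from the definitions, of her theorem in its general form for closed subspaces.

\section{Introduction}

Guentner, Willett and Yu \cite{GWY} defined the dynamic asymptotic dimension $\dad(\Gamma\acts X)$ as a version of Gromov's asymptotic dimension for group actions. For a free action on a compact space it is at least $\asdim\Gamma$, and Willett asked whether equality holds whenever it is finite (see \cite[Section 8]{Saw}). For zero-dimensional spaces this was settled in \cite[Corollary 8.8]{Saw}, and there are Borel and groupoid versions in \cite{CJMST} and \cite{Bon}. Pilgrim then treated all finite-dimensional compact metric spaces. Her main theorem \cite[Theorem 3.3]{Pil} says more: if $\Gamma\acts X$ is a free action with finite $\dad$ on any compact metric space, then $\dad(\Gamma\acts Y)\leq\asdim\Gamma$ for every finite-dimensional closed subspace $Y$, invariant or not.

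This note gives a simpler proof of that theorem. We work with \emph{charts}, which are locally constant maps from subsets of $X$ to $\Gamma$ that are equivariant up to a given scale. The hypotheses let us cover $Y$ by a number of charts that does not depend on the scale (Lemma \ref{chart lemma}). Pulling back covers of $\Gamma$ through these charts then gives the result (Lemma \ref{union lemma}).

The proof in \cite{Pil} is an induction on the inductive dimension of $Y$. Each step passes to the possibly non-compact space $\Gamma\cdot Y$, controls the boundaries of a system of towers by the sum theorems of dimension theory, and patches a cover of those boundaries into covers of the towers. Here there are no boundaries, no sum theorems and no induction on dimension. The dimension of $Y$ is used once, to split a compact set into $m+1$ families of small disjoint pieces. This also makes the hypothesis easy to replace, and we close by removing it for groups with a finite-dimensional classifying space.

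Both lemmas have antecedents. Lemma \ref{union lemma} is the finite union argument of coarse geometry \cite{BD,BDLM}, which is used for the same purpose in \cite[Proposition 3.1]{DT} and in \cite{CJMST,Bon,Pil}. Lemma \ref{chart lemma} is a relative of Kerr's bound for the tower dimension in terms of $\dad$ and $\dim X$ \cite[Theorem 5.14]{Kerr}, which could stand in for it when $Y=X$. We prove it directly, by an elementary form of the usual piece-by-piece construction of a classifying map into Milnor's join \cite{Mil}. None of these results is assumed below.

\section{Preliminaries}

Let $\Gamma$ be a countable group acting freely by homeomorphisms on a non-empty compact metric space $X$. Fix a proper right-invariant metric $\rho$ on $\Gamma$ and put $|g|=\rho(e,g)$, so that $\rho(h,gh)=|g|$. By freeness we may also define $\rho(x,gx)=|g|$ for $x\in X$, with $\rho=\infty$ between different orbits. Topological terms and the word ``diameter'' always refer to the original metric of $X$.

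\begin{definition}
An \emph{$r$-chain} in $\Gamma$ or $X$ is a finite sequence $x_0,\dots,x_k$ with $\rho(x_i,x_{i+1})\leq r$ for all $i<k$. A set is \emph{$(r,R)$-bounded} if $\rho(x_0,x_k)\leq R$ for every $r$-chain contained in it. An \emph{$(n,r,R)$-cover} is a cover by $n+1$ sets, each $(r,R)$-bounded.

We have $\asdim\Gamma\leq n$ if for every $r>0$ there is an $(n,r,R)$-cover of $\Gamma$ for some $R$. For closed $Y\subset X$, we have $\dad(\Gamma\acts Y)\leq n$ if for every $r>0$ there is an $(n,r,R)$-cover of $Y$ by relatively open sets for some $R$. Each dimension is the least such $n$, or $\infty$ if there is none.
\end{definition}

The definition of $\dad(\Gamma\acts Y)$ in \cite{Pil} uses finite subsets of $\Gamma$ in place of $r$, and bounds the number of points reachable by chains from a given point. It is equivalent to ours, since balls in $\Gamma$ are finite, every finite set lies in a ball, and the ends of an $r$-chain visiting at most $k$ distinct points are within $kr$. Note that $\dad(\Gamma\acts Y)\leq\dad(\Gamma\acts X)$, by intersecting covers with $Y$.

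\begin{definition}
An \emph{$r$-chart} is a continuous map $\phi$ from a set $D\subset X$ to the discrete space $\Gamma$ such that
\[
\phi(gx)=g\phi(x)\qquad\text{whenever } x,gx\in D \text{ and } |g|\leq r.
\]
It is \emph{open} if $D$ is open in $X$. Charts \emph{cover} a set if their domains do.
\end{definition}

Applying this identity one step at a time, we see that it holds whenever $x$ and $gx$ are joined by an $r$-chain in $D$. In particular, $\phi$ preserves $\rho$ on every $r$-chain in $D$. This lets us move covers from $\Gamma$ to $X$.

\begin{lemma}\label{union lemma}
Suppose $\asdim\Gamma\leq n<\infty$. For every integer $N\geq0$ and every $r>0$ there are $t,R>0$ such that any set covered by $N$ open $t$-charts has an $(n,r,R)$-cover by open subsets of $X$.
\end{lemma}

\begin{proof}
Fix $r$ and use induction on $N$, the case $N=0$ being trivial. Suppose $t$ and $R$ work for $N$. Put $s=R+2r$ and choose an $(n,s,S)$-cover $C_0,\dots,C_n$ of $\Gamma$. We show that $t'=\max(t,s)$ and $R'=S+2s$ work for $N+1$.

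Given $N+1$ open $t'$-charts, let $U_0,\dots,U_n$ be an open $(n,r,R)$-cover of the union of the first $N$ domains, and let $\phi$ be the last chart. The open sets $U_i\cup\phi^{-1}(C_i)$ cover all $N+1$ domains. Take an $r$-chain in $U_i\cup\phi^{-1}(C_i)$ and mark the terms lying in $\phi^{-1}(C_i)$. A run of unmarked terms is an $r$-chain in $U_i$, so two terms with no marked term strictly between them are within $R+2r=s$. If nothing is marked, we are done. Otherwise the marked terms form an $s$-chain, which $\phi$ carries isometrically into $C_i$. The first and last marked terms are therefore within $S$, and the ends of the whole chain are within $S+2s$.
\end{proof}

\section{The Sharp Bound via Charts}

It remains to cover $Y$ by boundedly many charts at every scale. Finiteness of the $\dad$ reduces this to covering a compact $(r,R)$-bounded set. Chains divide such a set into finite classes, and a chart on one class is determined by its value at a single point, which can be chosen freely. So enlarging a chart amounts to extending a locally constant function over a set that meets each class at most once. A single locally constant function need not extend over the whole set, but in dimension $m$, any $m+1$ of them can be extended until their domains cover it. The reason is the following classical description of dimension.

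\begin{definition}
A compact metric space has \emph{covering dimension} $\dim\leq m$ if for every $\varepsilon>0$ it has a finite open cover by sets of diameter less than $\varepsilon$ such that no point lies in more than $m+1$ of them.
\end{definition}

This condition clearly passes to closed subspaces. For compact metric spaces, $\dim$ equals the large inductive dimension used in \cite{Pil}; see \cite[Theorem 7.3.3]{Eng}.

\begin{remark}[Ostrand \cite{Ost}]\label{colors}
If $B$ is a compact metric space with $\dim B\leq m$ and $\varepsilon>0$, then $B=P_0\cup\dots\cup P_m$, where each $P_j$ is a finite disjoint union of compact sets of diameter less than $\varepsilon$.

We recall the standard proof. Let $(p_a)$ be a partition of unity subordinate to a cover as in the definition. For a non-empty set $\sigma$ of indices, let $O_\sigma$ be the open set where $p_a>0$ and $p_a>p_b$ for all $a\in\sigma$ and $b\notin\sigma$. These sets have diameter less than $\varepsilon$, those with $\#\sigma\leq m+1$ cover $B$, and distinct $\sigma$ of the same size give disjoint sets. Shrink to a closed cover and group its members by $\#\sigma$.
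\end{remark}

\begin{lemma}\label{chart lemma}
If $A\subset X$ is compact and $(r,R)$-bounded and $\dim A\leq m$, then $A$ is covered by $m+1$ open $r$-charts.
\end{lemma}

\begin{proof}
Write $x\sim y$ if $x$ and $y$ are joined by an $r$-chain in $A$, and let $A_g=\{x\in A: x\sim gx\}$. This set is empty if $|g|>R$. It is compact, being the union of the sets $g_0^{-1}A\cap\dots\cap g_k^{-1}A$ over the finitely many $r$-chains $e=g_0,\dots,g_k=g$ of distinct elements with all $|g_i|\leq R$. Hence for compact $P\subset A$ the union of the $\sim$-classes meeting $P$,
\[
[P]=\bigcup_{|g|\leq R}g(P\cap A_g),
\]
is compact. By freeness and compactness, $A$ is a finite union of compact sets $B$ with $B\cap gB=\emptyset$ for $0<|g|\leq R$. Each such $B$ meets each class at most once.

We construct $r$-charts $\phi_j\colon D_j\to\Gamma$, for $0\leq j\leq m$, whose domains are compact unions of classes. Start with empty domains, and enlarge them to cover the sets $B$ one at a time, as follows. By uniform continuity, there is $\varepsilon>0$ such that each $\phi_j$ is constant on subsets of $D_j$ of diameter less than $\varepsilon$. Write $B=P_0\cup\dots\cup P_m$ as in Remark \ref{colors}. Choosing a suitable constant on each piece of $P_j$ gives a continuous map $\psi_j\colon P_j\to\Gamma$ that agrees with $\phi_j$ on $P_j\cap D_j$. Extend $\phi_j$ to $D_j\cup[P_j]$ by setting
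\begin{equation}\label{extension}
\phi_j(gx)=g\psi_j(x)\qquad\text{for } x\in P_j\cap A_g.
\end{equation}
This is unambiguous, since $P_j$ meets each class at most once and the action is free. It changes no old value: if $gx\in D_j$, then its whole class lies in $D_j$, so the old value is $g\phi_j(x)=g\psi_j(x)$. The extension is continuous on $D_j$ and on each of the finitely many compact sets $g(P_j\cap A_g)$, hence continuous. It is equivariant on each class, and points of $A$ with $\rho\leq r$ share a class, so it is an $r$-chart. The new domains cover $B$, and after finitely many steps they cover $A$.

Finally, any $r$-chart $\phi$ with compact domain extends to an open one. Its non-empty fibres $K_h=\phi^{-1}(h)$ are finitely many compact sets, and
\[
gK_h\cap K_{h'}=\emptyset\qquad\text{whenever } |g|\leq r \text{ and } h'\neq gh.
\]
These finitely many conditions still hold for small enough open neighborhoods $V_h$ of the $K_h$. The case $g=e$ shows that the $V_h$ are disjoint, and the conditions then say that the map equal to $h$ on $V_h$ is an $r$-chart.
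\end{proof}

\begin{theorem}[Pilgrim]\label{main theorem}
Let $\Gamma\acts X$ be a free action of a countable group on a compact metric space, and let $Y\subset X$ be closed and finite-dimensional. If $\dad(\Gamma\acts X)<\infty$, or just $\dad(\Gamma\acts Y)<\infty$, then $\dad(\Gamma\acts Y)\leq\asdim\Gamma$.
\end{theorem}

\begin{proof}
Let $\dim Y\leq m$ and $\dad(\Gamma\acts Y)\leq d$. We may assume that $n=\asdim\Gamma$ is finite. Given $r>0$, take $t$ and $R$ from Lemma \ref{union lemma} with $N=(d+1)(m+1)$. For some $T$ there is a relatively open $(d,t,T)$-cover of $Y$. Shrink it to a closed cover and apply Lemma \ref{chart lemma} to each of the $d+1$ members. This covers $Y$ by $N$ open $t$-charts, so $Y$ has an open $(n,r,R)$-cover.
\end{proof}

\begin{corollary}[Pilgrim]\label{main corollary}
If $X$ is finite-dimensional, then $\dad(\Gamma\acts X)$ is $\asdim\Gamma$ or $\infty$.
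\end{corollary}

\begin{proof}
An orbit map $g\mapsto gx$ preserves $\rho$, so it pulls $(n,r,R)$-covers of $X$ back to $(n,r,R)$-covers of $\Gamma$. Thus $\asdim\Gamma\leq\dad(\Gamma\acts X)$. Now take $Y=X$ in the theorem.
\end{proof}

This completes the proof of Pilgrim's theorem. She raises the possibility of dropping the assumption $\dim X<\infty$ in \cite[Section 3]{Pil}. We do not settle this in general, but a small change to the argument does so for many groups, including $\mathbb Z^k$, free groups and fundamental groups of aspherical smooth manifolds.

\begin{corollary}[of the proof]
Suppose $\Gamma$ has a free simplicial action on a contractible simplicial complex $E$ of finite dimension $m$. Then Theorem \ref{main theorem} and Corollary \ref{main corollary} hold with no assumption on $\dim Y$ or $\dim X$.
\end{corollary}

\begin{proof}
It suffices to prove Lemma \ref{chart lemma} for this $m$ without assuming $\dim A\leq m$. In its proof, replace the $m+1$ charts by a single continuous map $f\colon D\to E$, equivariant on each class. The restriction of $f$ to $D\cap B$ takes values in a finite subcomplex, so it extends to a neighborhood of $D\cap B$ in $B$, and hence to all of $B$ because $E$ is contractible. Formula \eqref{extension} then extends $f$ over $[B]$ as before. We end with a continuous map $f\colon A\to E$, equivariant on each class.

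For $0\leq j\leq m$, let $E_j$ be the union of the open stars, in the barycentric subdivision, of the barycenters of the $j$-simplices of $E$. These stars are disjoint and freely permuted by $\Gamma$, so there is a continuous equivariant map $\lambda_j\colon E_j\to\Gamma$. The maps $\lambda_j\circ f$ are $r$-charts on the relatively open sets $f^{-1}(E_j)$, which cover $A$. Restrict them to a closed shrinking of this cover and apply the last paragraph of the proof of Lemma \ref{chart lemma}.
\end{proof}

\end{document}
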